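\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Expl}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}\newcommand{\bM}{\mathbf M}
\newcommand{\cP}{\mathcal P}\newcommand{\cH}{\mathcal H}
\newcommand{\F}{\operatorname{Fill}}\newcommand{\Cal}{\operatorname{Cal}}
\newcommand{\eps}{\varepsilon}

\title[Global calibrations in all dimensions]{Plateau's problem over a normed group, its dual and global calibrations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Kantorovich duality for chains of any dimension with coefficients in any normed Abelian group. The dual objects are closed forms with values in $L^1$, and the dual optimum is the least filling mass over all isometric extensions of the group. Modulo $p$, it is also the least filling mass per unit length after taking products with minimizing closed geodesics. For $p$ prime there is a duality gap in every dimension and positive codimension, with the single exception of $1$-chains modulo $2$. In particular, the product of a least-area unoriented surface in $\R^3$ with a shortest closed geodesic need not be minimizing.
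\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be $\Z$ or $\Z_p$, $p\ge2$, with $|m|$ the distance from $m$ to $0$. Let $G$ be a normed Abelian group which is a $\Lambda$-module, so that $|mg|\le|m||g|$. For $1\le k\le n$ we write $\cP_k(G)$ for the polyhedral $k$-chains in $\R^n$ with coefficients in $G$, and $\bM$ for their mass \cite{Fl}. Given a boundary $B\in\partial\cP_k(G)$, \emph{Plateau's problem} asks for
\begin{equation}\label{plateau}
\F_G(B):=\inf\{\bM(S)\mid S\in\cP_k(G),\ \partial S=B\}\ .
\end{equation}
For $G=\R$ the dual problem is a maximization over closed forms of comass one \cite{F2}. For $G=\Z_2$ and $k=1$, Petrache and Z\"ust \cite{PZ} showed that it is a maximization over $1$-Lipschitz maps into metric trees. They asked what a global calibration should be for other coefficient groups, and observed that trees already fail for $\Z_3$. We propose an answer for all $G$, $k$ and $n$, and determine exactly what it can certify.

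\begin{Def}[global calibrations]\label{defcal}
A \emph{global calibration} $\Phi$ over $\Lambda$ consists of two measure spaces and two homomorphisms
\[
\Phi_0:\cP_k(\Z)\to L^1(\Omega_0;\Lambda)\ ,\qquad \Phi_\infty:\cP_k(\Z)\to L^1(\Omega_\infty;\R)\ ,
\]
which vanish on cycles and satisfy
\begin{equation}\label{comass}
\|\Phi_0(\sigma)\|_{L^1}+\|\Phi_\infty(\sigma)\|_{L^1}\le\cH^k(\sigma)\quad\text{for every $k$-simplex }\sigma\ .
\end{equation}
If $\Lambda=\Z_p$ we require $\Omega_\infty=\emptyset$. The action of $\Phi$ on $S=\sum_ig_i\sigma_i\in\cP_k(G)$ is
\begin{equation}\label{action}
S(\Phi):=\int_{\Omega_0}\Bigl|\sum_i\Phi_0(\sigma_i)g_i\Bigr|+\int_{\Omega_\infty}\Bigl\|\sum_i\Phi_\infty(\sigma_i)\otimes g_i\Bigr\|\ ,
\end{equation}
where $\|\cdot\|$ is the stable seminorm on $\R\otimes G$, recalled in Subsection~\ref{secaction}.
\end{Def}

The number $S(\Phi)$ depends only on $B=\partial S$ and is at most $\bM(S)$. We let $\Cal(B)$ be its supremum over all global calibrations. A minimizer with boundary $B$ is \emph{calibrated} if its mass equals $\Cal(B)$. An \emph{extension} of $G$ is a normed $\Lambda$-module $H$ containing $G$ as a subgroup with the same norm. The main result is the following.

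\begin{Thm}[Kantorovich duality with coefficients in a group]\label{main}
For all $G$, $k$, $n$ and every $B\in\partial\cP_k(G)$,
\begin{equation}\label{duality}
\Cal(B)=\inf\{\F_H(B)\mid H\text{ is an extension of }G\}\ ,
\end{equation}
and the supremum defining $\Cal(B)$ is attained.
\end{Thm}

Thus a minimizer is calibrated if and only if it stays minimizing however the coefficient group is enlarged. For $G=\Z$ the right side of \eqref{duality} is $\F_\R(B)$, and we recover the classical duality. Every group has an extension which plays the role of $\R$:

\begin{Cor}\label{universal}
Every $G$ has an extension $\hat G$ such that $\F_{\hat G}(B)=\Cal(B)$ for all $k$, $n$ and all $B\in\partial\cP_k(\hat G)$.
\end{Cor}

We complement Theorem~\ref{main} in two ways for $G=\Lambda=\Z_p$. In this case we drop the subscript in \eqref{plateau}.

\subsection{Calibrations and products}
Federer \cite{F2} identified the dual value of an integral boundary with $\inf_N\F_\Z(NB)/N$. Modulo $p$, multiples have to be replaced by products. Let $Y$ be a closed Riemannian manifold. A simple closed geodesic $\gamma\subset Y$ of length $\ell(\gamma)$ is \emph{taut} if, for each $j\in\Z_p$, every cycle modulo $p$ homologous to $j\gamma$ has mass at least $|j|\ell(\gamma)$. For $p=2,3$ this just says that $\gamma$ is shortest in its homology class. Fillings in $\R^n\times Y$ are taken among Lipschitz chains modulo $p$.

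\begin{Thm}[product formula]\label{products}
For every $B\in\partial\cP_k(\Z_p)$,
\[
\Cal(B)=\inf\Bigl\{\frac{\F(B\times\gamma)}{\ell(\gamma)}\ \Big|\ \gamma\text{ is taut in some }Y\Bigr\}\ .
\]
Hence a minimizer $S$ with boundary $B$ is calibrated if and only if $S\times\gamma$ is minimizing in $\R^n\times Y$ for every taut $\gamma$.
\end{Thm}

This description mentions neither $L^1$ nor auxiliary groups. It also shows that Definition~\ref{defcal} cannot be improved while keeping compatibility with products: any criterion for minimality which passes from $S$ to all the chains $S\times\gamma$ applies only to calibrated $S$.

\subsection{The duality gap}
The duality of \cite{PZ} turns out to be the only nontrivial exact one for a prime modulus.

\begin{Thm}\label{gap}
Let $p$ be prime and $1\le k\le n$. The equality $\Cal(B)=\F(B)$ holds for all $B\in\partial\cP_k(\Z_p)$ if and only if $k=n$ or $(p,k)=(2,1)$.
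\end{Thm}

The gap occurs even for hypersurfaces, whereas integral minimizing hypersurfaces in $\R^n$ are always calibrated \cite{F2}. It has a consequence for the question, listed in \cite{Br}, of whether products of minimizers are minimizing.

\begin{Cor}\label{almgren}
There are a smooth Jordan curve $\Gamma\subset\R^3$, a closed Riemannian $4$-manifold $Y$ and a closed geodesic $\gamma\subset Y$, shortest in its class modulo $2$, with the following property. If $S$ is any least-area chain modulo $2$ bounded by $\Gamma$, then $S\times\gamma$ is not minimizing modulo $2$ in $\R^3\times Y$.
\end{Cor}

The factor $Y$ is not Euclidean, and we do not settle the product question modulo $2$ for two Euclidean factors.

\section{Global calibrations}

\subsection{The action on chains}\label{secaction}
For $g_1,\dots,g_r\in G$, the function $x\mapsto|\sum x_ig_i|$ on $\Z^r$ is symmetric, subadditive and Lipschitz. Hence there is a seminorm $t\mapsto\|\sum t_i\otimes g_i\|$ on $\R^r$ with
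\begin{equation}\label{stable}
\Bigl|\sum x_ig_i\Bigr|=\Bigl\|\sum x_i\otimes g_i\Bigr\|+o(|x|)\qquad\text{as }|x|\to\infty\text{ in }\Z^r\ .
\end{equation}
These seminorms fit together to the \emph{stable seminorm} on $\R\otimes G$. It satisfies $\|t\otimes g\|\le|t||g|$ and is unchanged by passing to an extension. Since $\cP_k(G)=\cP_k(\Z)\otimes G$, the integrands in \eqref{action} do not depend on how $S$ is written.

\begin{Lem}\label{weak}
Let $H$ be an extension of $G$, and let $S\in\cP_k(G)$ and $T\in\cP_k(H)$ have the same boundary. Then $S(\Phi)=T(\Phi)\le\bM(T)$ for every global calibration $\Phi$.
\end{Lem}

\begin{proof}
The cycle $T-S$ bounds its cone, so $T-S=\sum h_i\,\partial\tau_i$ for some $(k+1)$-simplices $\tau_i$. As $\Phi_0$ and $\Phi_\infty$ vanish on each $\partial\tau_i$, the integrands in \eqref{action} agree for $S$ and $T$. For the inequality, write $T$ with nonoverlapping simplices and use the triangle inequality and \eqref{comass}.
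\end{proof}

\subsection{Examples and earlier work}

\begin{Expl}[forms]
A closed form of comass one is a global calibration over $\Z$, with $\Omega_0=\emptyset$ and $\Omega_\infty$ a point. For $G=\Z$, the Hahn--Banach theorem gives a calibration with these $\Omega_0,\Omega_\infty$ and value $\F_\R(B)$. Lemma~\ref{weak} with $H=\R$ then yields $\Cal(B)=\F_\R(B)$.
\end{Expl}

\begin{Expl}[trees]\label{trees}
For $k=1$ a global calibration is given by a $1$-Lipschitz map from $\R^n$ into $L^1(\Omega_0;\Lambda)\oplus_1L^1(\Omega_\infty;\R)$. Let $\Lambda=\Z_2$ and let $f$ be a $1$-Lipschitz map into a finite metric tree. Take this tree with its length measure as $\Omega_0$, and let $\Phi_0([x,y])$ be the indicator function of the arc $[f(x),f(y)]$. By \cite[Theorem~1.4 and Proposition~3.4]{PZ}, for any set of even cardinality $f$ can be chosen to preserve the lengths of the segments of a minimal matching and to send them to arcs which pairwise share at most one point. So $\Cal(B)=\F(B)$ for $(p,k)=(2,1)$. In graphs this duality goes back to Edmonds and Johnson \cite{EJ}.
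\end{Expl}

\begin{Expl}[degrees]
For a $C^1$ map $F:\R^n\to\R^k$, the degree $y\mapsto\deg(F,\sigma,y)$ is an integer-valued $L^1$ function, additive in $\sigma$ and zero on cycles. A weighted family of such maps is a global calibration as soon as the weighted sum of the absolute Jacobians on every $k$-plane is at most one. This is the mechanism behind Morgan's sums of projections \cite{M1}, the density contractors of De Pauw and Vasilyev \cite{DV}, Liu's moderations \cite{L3} and Z\"ust's weighted projections \cite{Z}. (The papers \cite{DV,Z} work in normed spaces.) Lawlor's area-nonincreasing retractions \cite{La} use degrees in the same way. Those works give sufficient conditions for minimality, and Theorem~\ref{main} supplies the converse for the method as a whole.
\end{Expl}

\begin{Rem}[branched transport]
For $G=(\R,|\cdot|^\alpha)$ with $0<\alpha<1$ the stable seminorm vanishes. The dual problem for $B=\sum m_i[x_i]$ is then to maximize $\int_\Omega|\sum m_if(x_i)|^\alpha$ over $1$-Lipschitz maps $f:\R^n\to L^1(\Omega;\Z)$.
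\end{Rem}

\begin{Rem}[the triple junction]
Let $B$ be the sum of the third roots of unity modulo $3$. Then $\F(B)=3$, while Subsection~\ref{secgap} gives $\Cal(B)\le3\sqrt3/2$. This is the number obtained from trees in \cite[Remark~2.6]{PZ}. By Theorem~\ref{products} the failure is not due to the use of trees: the triple junction times a suitable shortest closed geodesic is not minimizing modulo $3$. Criteria which do certify triple junctions, such as paired calibrations \cite{LM}, therefore cannot pass to these products. See also \cite{M2} for calibrations modulo $p$ by forms subject to additional conditions.
\end{Rem}

\begin{Rem}[origin of the ingredients]
The finite linear program in Subsection~\ref{secmain} is of the blocking type studied by Fulkerson \cite{Fu}. Amalgamation is the usual way to build universal normed groups, see \cite{N}. The complete graph $K_5$, used in Subsection~\ref{secgap}, is the classical obstruction to exactness of the linear relaxation of the maximum cut problem \cite{BM,Gu}. The manifolds $Y$ are built in the spirit of \cite{BB}. For integral homology of Riemannian manifolds, Liu found minimizers that cannot be calibrated \cite{L1} and products of minimizers that are not minimizing \cite{L2}. A discrete failure of multiplicativity modulo $2$ appears in the homological product codes of \cite{BH}.
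\end{Rem}

\section{Proof of the main theorems}

\subsection{Proof of Theorem~\ref{main}}\label{secmain}
Write $B=\partial S$ with $S=\sum_{i=1}^rg_i\sigma_i$, and let $v$ be the right side of \eqref{duality}. Lemma~\ref{weak} gives $\Cal(B)\le v$. We construct $\Phi$ with $S(\Phi)\ge v$.

Let $K$ be a triangulation of a cube in which each $\sigma_i$ is a union of $k$-simplices. The letter $c$ runs over the $k$-simplices of $K$, each with a fixed orientation. Let $C^k$ be the module of $\Lambda$-valued $k$-cochains of $K$, and $Z^k$ the submodule of cocycles. As $K$ is contractible, cocycles vanish on cycles. For $\varphi\in C^k$ put $\varphi(S):=\sum\varphi(\sigma_i)g_i\in G$. We call weights $w_c\ge0$ \emph{admissible} if
\begin{equation}\label{admissible}
\sum_cw_c|\varphi(c)|\ge|\varphi(S)|\qquad\text{for all }\varphi\in Z^k\ .
\end{equation}
For instance, the norms of the coefficients of $S$ are admissible.

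\medskip
\textbf{Step 1.} \emph{Admissible weights satisfy $\sum_cw_c\cH^k(c)\ge v$.}
Give $G\oplus C^k$ the seminorm $|g|+\sum_cw_c|\psi(c)|$. Divide by the submodule $\{(\varphi(S),-\varphi)\mid\varphi\in Z^k\}$, take the quotient seminorm, and divide by the elements of seminorm zero. This gives a normed $\Lambda$-module $H$. By \eqref{admissible}, the class of $(g,0)$ has norm
\[
\inf_{\varphi\in Z^k}\Bigl(|g+\varphi(S)|+\sum_cw_c|\varphi(c)|\Bigr)=|g|\ .
\]
So $H$ is an extension of $G$. Write $[\psi]\in H$ for the class of $(0,\psi)$. By construction, $[\varphi]=\varphi(S)$ for every cocycle $\varphi$.

Let $1_c$ be the cochain dual to $c$, and consider
\[
T:=\sum_c[1_c]\,c\in\cP_k(H)\ .
\]
The coefficient of a $(k-1)$-simplex $e$ in $\partial T$ is $[\delta1_e]=(\delta1_e)(S)$, which is the coefficient of $e$ in $\partial S$. Hence $\partial T=B$, and $v\le\bM(T)\le\sum_cw_c\cH^k(c)$.

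\medskip
\textbf{Step 2.} \emph{For every $\eta>0$ there is a finitely supported measure $\mu$ on $Z^k$ with}
\begin{equation}\label{finitedual}
\int|\varphi(c)|\,d\mu\le\cH^k(c)\ \text{ for all }c\ ,\qquad\int|\varphi(S)|\,d\mu\ge v-\eta\ .
\end{equation}
By Step 1, the compact set of weights with $\sum w_c\cH^k(c)\le v-\eta$ contains no admissible element. Each condition in \eqref{admissible} is closed, so finitely many of them already exclude this set. Minimizing $\sum w_c\cH^k(c)$ under these finitely many conditions is a feasible linear program with value at least $v-\eta$. An optimal solution of the dual program satisfies \eqref{finitedual}.

\medskip
\textbf{Step 3.} \emph{Passage to the limit.}
Let $I$ be the set of all oriented $k$-simplices in $\R^n$. For each finite $J\subset I$ containing $\sigma_1,\dots,\sigma_r$, choose $K$ so that every member of $J$ is a union of simplices of $K$. Let $\mu_J$ be the measure of Step 2 for $\eta=1/\#J$. We record a cocycle through the numbers $x_\sigma:=\varphi(\sigma)$ for $\sigma\in J$, and put $x_\sigma:=0$ for $\sigma\notin J$. Then
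\begin{equation}\label{moments}
\int|x_\sigma|\,d\mu_J\le\cH^k(\sigma)\qquad\text{for all }\sigma\in I\ .
\end{equation}
If a finite sum $\sum m_\sigma\sigma$ is a cycle, possibly the zero chain, then
\begin{equation}\label{relations}
\sum m_\sigma x_\sigma=0\qquad\mu_J\text{-almost everywhere}
\end{equation}
as soon as $J$ contains the simplices involved. Cocycles with $\rho:=\sum_{i\le r}|x_{\sigma_i}|=0$ do not contribute to the second integral in \eqref{finitedual}, and we discard them. Thus $\rho\ge1$, and $\int\rho\,d\mu_J\le\sum_{i\le r}\cH^k(\sigma_i)$.

Suppose $\Lambda=\Z_p$. The $\mu_J$ form a bounded net of Radon measures on the compact space $\Omega_0:=\Z_p^I$. Let $\mu$ be a weak$^*$ cluster point. Functions of finitely many coordinates are continuous, so \eqref{moments} and \eqref{relations} hold for $\mu$, and $\int|\sum x_{\sigma_i}g_i|\,d\mu\ge v$. Hence $\Phi_0(\sigma):=x_\sigma$ is the required calibration.

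Suppose $\Lambda=\Z$. Now mass may escape to large multiplicities, and this produces $\Phi_\infty$. Let $\nu_J$ be the image of $\rho\mu_J$ under
\[
x\mapsto(t,y):=(1/\rho,\ x/\rho)\in[0,1]\times[-\infty,\infty]^I\ ,
\]
and let $\nu$ be a weak$^*$ cluster point of this bounded net. By lower semicontinuity, $\int|y_\sigma|\,d\nu\le\cH^k(\sigma)$. In particular each $y_\sigma$ is finite almost everywhere. Closed conditions which hold $\nu_J$-almost everywhere for all large $J$ pass to $\nu$. So each relation \eqref{relations} holds $\nu$-almost everywhere for $y$, and each $y_\sigma$ lies in $t\Z$ almost everywhere on $\{t>0\}$.

For all these measures, $(t,y_{\sigma_1},\dots,y_{\sigma_r})$ lies almost everywhere in the compact set where $\sum|y_{\sigma_i}|=1$ and either $t=0$, or $1/t\in\N$ and all $y_{\sigma_i}\in t\Z$. On this set define
\[
f:=t\Bigl|\sum\frac{y_{\sigma_i}}t\,g_i\Bigr|\quad\text{if }t>0\ ,\qquad f:=\Bigl\|\sum y_{\sigma_i}\otimes g_i\Bigr\|\quad\text{if }t=0\ .
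\]
By \eqref{stable}, $f$ is continuous. Since $\int f\,d\nu_J=\int|\varphi(S)|\,d\mu_J$, we get $\int f\,d\nu\ge v$.

Take $\Omega_0:=\{t>0\}$ with the measure $t\nu$ and $\Phi_0(\sigma):=y_\sigma/t$. Take $\Omega_\infty:=\{t=0\}$ with the measure $\nu$ and $\Phi_\infty(\sigma):=y_\sigma$. The left side of \eqref{comass} equals $\int|y_\sigma|\,d\nu$, and $S(\Phi)=\int f\,d\nu\ge v$. \qed

\begin{proof}[Proof of Corollary~\ref{universal}]
For each $k$, $n$, $B\in\partial\cP_k(G)$ and $j\ge1$ choose an extension $H_\alpha$ with $\F_{H_\alpha}(B)\le\Cal(B)+1/j$. Form the $\ell^1$-direct sum of the $H_\alpha$, identify all the copies of $G$, and divide by the null elements. A representative of $g\in G$ in the direct sum is a finite family $g_\alpha\in G$ with sum $g$, and so has norm at least $|g|$. Hence the resulting module $G'$ is an extension of $G$. The maps $H_\alpha\to G'$ do not increase norms, so $\F_{G'}(B)=\Cal(B)$ for every boundary with coefficients in $G$.

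Let $\hat G$ be the union of $G\subset G'\subset G''\subset\cdots$. Any $B\in\partial\cP_k(\hat G)$ is a boundary over one of these groups, and $\Cal(B)$ does not depend on which one is used.
\end{proof}

\subsection{Proof of Theorem~\ref{products}}
Here $G=\Lambda=\Z_p$ and $B=\partial S$ with $S$ polyhedral. We need two lemmas.

\begin{Lem}\label{forest}
On a finite graph with nonnegative edge weights $a_e$, every $1$-chain $z$ modulo $p$ can be replaced by one with the same boundary, supported on a forest, without increasing $\sum a_e|z_e|$.
\end{Lem}

\begin{proof}
Suppose the support contains a circuit. Orient it, and represent the coefficients along it by integers in $(0,p)$. Add a real number $t$ to all of them. The cost is concave in $t$ on the interval where they all stay in $[0,p]$, and this interval has integer endpoints. At one endpoint the cost has not increased and an edge has left the support. Repeat.
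\end{proof}

Let $\pi_X$ and $\pi_Y$ be the projections of $\R^n\times\R^N$ onto its factors. Given a $(k+1)$-dimensional subspace $V$ and a unit vector $u\in V$, let $J(u)$ be the $k$-dimensional Jacobian of $\pi_X$ on $V\cap u^\perp$.

\begin{Lem}\label{gauss}
For every $V$ and $\eps>0$ there are finitely many pairwise nonparallel unit vectors $u_l$ spanning $V$, and weights $a_l>0$, such that
\[
\sum_la_l|u_l\cdot z|\ge|\pi_Yz|\quad\text{for all }z\in V\ ,\qquad\sum_la_lJ(u_l)\le1+\eps\ .
\]
\end{Lem}

\begin{proof}
Choose orthonormal coordinates $z_0,\dots,z_k$ on $V$ in which
\[
|\pi_Yz|^2=\sum z_i^2\sin^2\alpha_i\ ,\qquad|\pi_Xz|^2=\sum z_i^2\cos^2\alpha_i\ ,
\]
with $\alpha_i\in[0,\pi/2]$. Extend $J$ homogeneously, so that $J(u)^2=\sum_iu_i^2\prod_{j\ne i}\cos^2\alpha_j$. Let $\xi_i$ be independent standard Gaussians and put $u:=(\xi_i\sin\alpha_i)_i$. Then $\sqrt{\pi/2}\,\E|u\cdot z|=|\pi_Yz|$. We claim that $\sqrt{\pi/2}\,\E J(u)\le1$. The lemma follows by approximating the law of $u$ by a finitely supported measure, and adding a basis of $V$ with small weights to absorb the error.

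By continuity we may assume that all $t_i:=\tan\alpha_i$ are finite. The claim then reads
\begin{equation}\label{gaussineq}
\sqrt{\pi/2}\ \E\Bigl(\sum t_i^2\xi_i^2\Bigr)^{1/2}\le\prod(1+t_i^2)^{1/2}\ .
\end{equation}
Let $t_0$ be the largest of the $t_i$, and let $s^2:=\sum_{i\ge1}t_i^2$.

Suppose $s\le2t_0$. By Jensen's inequality the left side of \eqref{gaussineq} is at most $\psi(s):=\sqrt{\pi/2}\,\E(t_0^2\xi_0^2+s^2)^{1/2}$. The function $\psi$ is convex, with $\psi(0)=t_0$ and $\psi(2t_0)\le\sqrt{5\pi/2}\,t_0\le3t_0$. Therefore
\[
\psi(s)\le t_0+s\le(1+t_0^2)^{1/2}(1+s^2)^{1/2}\le\prod(1+t_i^2)^{1/2}\ .
\]

Suppose $s>2t_0$, and let $\tau^2:=\sum t_i^2$. Then $\sum t_i^4\le\tau^4/5$, so
\[
\prod(1+t_i^2)\ge1+\tau^2+\tfrac25\tau^4\ge\bigl(1+2\sqrt{2/5}\bigr)\tau^2\ge\tfrac\pi2\tau^2\ .
\]
The left side of \eqref{gaussineq} is at most $\sqrt{\pi/2}\,\tau$, which finishes the proof.
\end{proof}

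\textbf{Step 1.} \emph{If $\gamma$ is taut, then $\F(B\times\gamma)\ge\ell(\gamma)S(\Phi)$ for every global calibration $\Phi$.}
Fix $\eps>0$. By Nash's theorem we may assume that $Y\subset\R^N$. Let $U$ be a tubular neighbourhood whose retraction onto $Y$ stretches curves by a factor at most $1+\eps$. Replace $\gamma$ by a close inscribed polygon $\gamma'$. By polyhedral approximation modulo $p$ \cite[4.2.26]{F1}, there is a polyhedral chain $W=\sum_Dw_DD$ in $\R^n\times U$, with nonoverlapping $(k+1)$-simplices $D$, such that
\[
\partial W=B\times\gamma'\ ,\qquad\bM(W)\le\F(B\times\gamma)+\eps\ .
\]
The prism construction joining each vertex $(x,y)$ to $(0,y)$ gives a polyhedral chain $Q$ in $\R^n\times U$ such that $W-S\times\gamma'-\partial Q$ lies in $\{0\}\times U$.

For each $D$ apply Lemma~\ref{gauss} to its tangent space. For small $h>0$, cut $D$ by equally spaced hyperplanes orthogonal to $u_l$, at spacing $h$ and with generic offset, and give each of them the weight $a_lh$. This divides $D$ into convex \emph{chambers} of diameter at most $Ch$. Here and below $C$ does not depend on $h$. The hyperplanes separating two points $z,z'\in D$ have total weight at least $|\pi_Y(z-z')|-Ch$. Choose a simplicial complex $K$ in $\R^n\times U$ which carries all the chambers, all the product cells of $S\times\gamma'$, and $Q$.

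For almost every $\omega\in\Omega_0$, the formula $\varphi(c):=\Phi_0(\pi_{X\#}c)(\omega)$ defines a $k$-cocycle on $K$. Put $j:=\sum\Phi_0(\sigma_i)(\omega)g_i\in\Z_p$, so that $\int|j|\,d\omega=S(\Phi)$. We define a map $Z$ which lowers dimensions by $k$ (a version of the cap product with $\varphi$). Let $x_c$ be the barycenter of a simplex $c$. Put $Z(c):=0$ if $\dim c<k$, and $Z(c):=\varphi(c)[x_c]$ if $\dim c=k$. If $\dim c>k$, let $Z(c)$ be the cone from $x_c$ over $Z(\partial c)$. Since $\varphi$ is a cocycle, $\partial Z=Z\partial$.

The map $Z$ vanishes on any subcomplex whose projection to $\R^n$ has dimension less than $k$. This applies to $\{0\}\times U$ and to the support of $B\times\gamma'$. So $Z(W)$ is a $1$-cycle homologous to $Z(S\times\gamma')$. For an edge $e$ of $\gamma'$, the chain $\pi_{Y\#}Z(\sigma_i\times e)$ lies in $e$ and has boundary $(-1)^k\Phi_0(\sigma_i)(\omega)\,\partial e$. It is therefore this multiple of $e$. We conclude that
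\begin{equation}\label{class}
\pi_{Y\#}Z(W)\ \text{ is homologous to }\ \pm j\gamma'\ \text{ in }U\ .
\end{equation}

Next we shorten $Z(D)$ inside $D$. Consider the graph whose vertices are the chambers of $D$ and the $k$-simplices of $K$ in $\partial D$. Each $k$-simplex $c$ between two chambers gives an edge joining them, with the weight of the hyperplane that contains $c$. Each $c\subset\partial D$ is joined to its chamber by an edge of weight zero. The numbers $\pm\varphi(c)$ form a $1$-chain on this graph. Its boundary vanishes at the chambers because $\varphi$ is a cocycle, and corresponds to $Z(\partial D)$ at the other vertices. Let $A_D(\omega)$ be its cost, and let $N_D(\omega):=\sum_{c\subset\partial D}|\varphi(c)|$. By \eqref{comass},
\[
\int N_D\,d\omega\le\cH^k(\partial D)\ ,\qquad
\limsup_{h\to0}\int A_D\,d\omega\le\sum_la_lJ(u_l)\,\cH^{k+1}(D)\ .
\]

Apply Lemma~\ref{forest}. The resulting forest has at most $N_D$ leaves, so it splits into at most $2N_D$ paths on each of which the coefficient is constant. Represent each chamber by an interior point and each $c\subset\partial D$ by $x_c$. Replace each path by the straight segment between its ends, with the same coefficient. We obtain a $1$-chain $Z'(D)$ in $D$ with boundary $Z(\partial D)$. A path crosses every hyperplane that separates its ends, so
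\[
\bM(\pi_{Y\#}Z'(D))\le A_D+ChN_D\ .
\]
As $D$ is convex, $\sum w_DZ'(D)$ is homologous to $Z(W)$. Now \eqref{class} and tautness give
\[
|j|\,\ell(\gamma)\le(1+\eps)\sum_D|w_D|\,(A_D+ChN_D)\ .
\]
Integrating in $\omega$ and letting $h\to0$ yields $\ell(\gamma)S(\Phi)\le(1+\eps)^2\bM(W)$. Finally let $\eps\to0$.

\medskip
\textbf{Step 2.} \emph{If $H$ is an extension of $\Z_p$ and $T\in\cP_k(H)$ has boundary $B$, then the infimum in Theorem~\ref{products} is at most $\bM(T)$.}
We may assume that $H$ is generated by $\Z_p$ and the coefficients of $T$, and hence finite. Let $Y$ be a closed orientable $4$-manifold with fundamental group $H$, so that $H_1(Y;\Z_p)=H$. Represent the nonzero $h\in H$ by disjoint embedded loops $\gamma_h$, with disjoint tubular neighbourhoods $(\R/\Z)\times\{|x|<2\}$. Put $\gamma_0:=0$. Fix a metric $g_0$ equal to $dt^2+|dx|^2$ on these tubes.

For large $\lambda$ let $g:=\lambda^2g_0$ outside the tubes. On the tube of $\gamma_h$ let
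\[
g:=f_h(|x|)^2dt^2+\lambda^2|dx|^2\ ,
\]
where $f_h\ge|h|$ is smooth, equal to $|h|$ near $0$ and equal to $\lambda$ on $[\frac12,2)$. Then $\gamma_h$ is a geodesic of length $|h|$.

Consider a connected cycle of mass at most $p$. If it lies in the part $\{|x|<1\}$ of the tube of $\gamma_h$, its class is $mh$ for some $m\in\Z_p$. Projection onto $\gamma_h$ then shows that its mass is at least $|m||h|\ge|mh|$. If it lies in no such part, then for large $\lambda$ it stays in the region where $g=\lambda^2g_0$. Its $g_0$-length is at most $p/\lambda$, so it is null-homologous. Summing over components, every cycle of mass at most $p$ has mass at least the norm of its class. In particular $\gamma:=\gamma_1$, where $1\in\Z_p\subset H$, is taut and has length $1$.

Write $T=\sum h_cc$ and $B=\sum b_ee$ in a common triangulation, and let $[c:e]$ be the incidence numbers. Since $\partial T=B$, for each $e$ there is a Lipschitz $2$-chain $V_e$ in $Y$ with
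\[
\partial V_e=\sum_c[c:e]\gamma_{h_c}-b_e\gamma\ .
\]
The chain $\sum_e\partial e\times V_e$ can be written as $\sum_ff\times V_f'$ over the $(k-2)$-simplices $f$. The $V'_f$ are $2$-cycles, because $\partial\partial=0$ and $\partial B=0$. Let $\hat f$ be the cone over $f$ from the origin. Then $\sum_f\partial\hat f\times V_f'=\sum_ff\times V'_f$. (For $k=1$ these terms are absent.) Therefore
\[
W:=\sum_cc\times\gamma_{h_c}+(-1)^k\Bigl(\sum_ee\times V_e-\sum_f\hat f\times V'_f\Bigr)
\]
has boundary $B\times\gamma$. Replace $g$ by $\delta^2g$. Then $\gamma$ is still taut, $\ell(\gamma)=\delta$, and $\bM(W)\le\delta\bM(T)+C\delta^2$. Letting $\delta\to0$ proves Step 2.

Steps 1 and 2, together with Theorem~\ref{main}, prove Theorem~\ref{products}. \qed

\subsection{Proof of Theorem~\ref{gap}}\label{secgap}
If $k=n$, the signed indicator functions of the simplices define a calibration with $\Omega_0=\R^n$ and $S(\Phi)=\bM(S)$. The case $(p,k)=(2,1)$ is Example~\ref{trees}. It remains to produce a gap in all the other cases.

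\medskip
\textbf{Step 1.} \emph{A gap for $(k,n)$ gives a gap for $(k,n+1)$ and for $(k+1,n+1)$.}
Including $\R^n$ in $\R^{n+1}$ does not change $\F(B)$, by orthogonal projection. It does not increase $\Cal(B)$, by restriction of calibrations. This gives the first statement.

For the second, let $B=\partial S$ have a gap. By Theorem~\ref{main} there is a chain $T$ over some extension with $\partial T=B$ and $\bM(T)<\F(B)$. Write $T-S=\partial V$, and put $B':=\partial(S\times[0,L])$. Slicing gives $\F(B')\ge L\F(B)$. On the other hand, $T\times[0,L]-(-1)^kV\times\partial[0,L]$ has boundary $B'$. So $\Cal(B')\le L\bM(T)+2\bM(V)$, and $B'$ has a gap for large $L$.

\medskip
\textbf{Step 2.} \emph{There is a gap for $p=2q+1$ and $(k,n)=(1,2)$.}
Let $x_1,x_2,x_3$ be noncollinear, let $d_{ij}:=|x_i-x_j|$, and put $B:=[x_1]+q[x_2]+q[x_3]$. All $\varphi_1,\varphi_2,\varphi_3\in\Z_p$ satisfy
\[
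|\varphi_1+q\varphi_2+q\varphi_3|\le\tfrac12|\varphi_1-\varphi_2|+\tfrac12|\varphi_1-\varphi_3|+(q-\tfrac12)|\varphi_2-\varphi_3|\ .
\]
Indeed, the two sides are equal if $\varphi_2=\varphi_3$. Otherwise the right side is at least $q$, which is the largest norm in $\Z_p$. Integrating over $\Omega_0$ gives
\[
\Cal(B)\le\tfrac12d_{12}+\tfrac12d_{13}+(q-\tfrac12)d_{23}\ .
\]
By Lemma~\ref{forest}, optimal fillings can be sought among possibly degenerate tripods. Hence
\[
\F(B)=\min_x\bigl(|x-x_1|+q|x-x_2|+q|x-x_3|\bigr)\ .
\]
By the triangle inequality the sum is at least the above bound for $\Cal(B)$. Equality would require $x$ to lie on all three sides of the triangle, which is impossible.

\medskip
\textbf{Step 3.} \emph{There is a gap for $p=2$ and $(k,n)=(2,3)$.}
Divide a tetrahedron $\Delta$ into the cones $C_1,\dots,C_4$ from its barycenter over its faces, and let $C_0$ be its complement. Any two of these five regions share a triangular wall $W_{ij}$, of area $A_{ij}$. Let $\mathcal W$ be the union of the ten walls, $A$ its area, and $A_*:=\min A_{ij}$.

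By the trace theorem and the Poincar\'e inequality in $BV$ \cite{AFP}, there is $\kappa\ge1$ with the following property. For $1\le i\le4$ and $u\in BV(\operatorname{int}C_i;\{0,1\})$ there is $c_i\in\{0,1\}$ such that the trace $u_i$ satisfies
\begin{equation}\label{trace}
\int_{\partial C_i}|u_i-c_i|\le\kappa\,|Du|(\operatorname{int}C_i)\ .
\end{equation}
Fix $0<\eps<A_*/\kappa$ and put $a_{ij}:=\frac12+\frac\eps{2A_{ij}}$. Subdivide $W_{ij}$ into $N^2$ congruent triangles. In each of them keep the concentric homothetic triangle which covers the fraction $a_{ij}$ of its area. Let $S_N$ be the sum of the kept triangles and $B_N:=\partial S_N$. We claim that
\begin{equation}\label{twobounds}
\Cal(B_N)\le\frac A2-\frac53\eps\ ,\qquad\liminf_{N\to\infty}\F(B_N)\ge\frac A2-\eps\ .
\end{equation}

\emph{The first inequality.} Let $e_0,\dots,e_4$ be the standard basis of $\Z_2^5$. Let $H\subset\Z_2^5\times\Z_2$ be generated by the ten elements $s_{ij}:=(e_i+e_j,1)$, and normed by one third of the word length. A word representing $g:=(0,1)$ corresponds to an odd number of edges of $K_5$ with zero boundary. The shortest one is a triangle, so $|g|=1$, and $H$ is an extension of $\Z_2=\{0,g\}$. Moreover $|s_{ij}|=\frac13$, and $s_{ij}+g=s_{il}+s_{lj}$ has norm at most $\frac23$. The chain
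\[
T:=gS_N+\partial\sum_{i=1}^4(e_0+e_i,0)\,C_i
\]
has boundary $B_N$. On $W_{ij}$ its coefficient is $s_{ij}$ on the kept triangles and $s_{ij}+g$ elsewhere. Therefore
\[
\bM(T)\le\sum_{i<j}\Bigl(\frac13\cdot\frac{A_{ij}+\eps}2+\frac23\cdot\frac{A_{ij}-\eps}2\Bigr)=\frac A2-\frac53\eps\ ,
\]
and Lemma~\ref{weak} applies.

\emph{The second inequality.} Pass to a subsequence realizing the lower limit. Let $S'_N$ be polyhedral fillings of $B_N$ with $\bM(S_N')\le\F(B_N)+1/N$. The nearest point projection onto $\Delta$ is piecewise affine and $1$-Lipschitz, so we may assume that they lie in $\Delta$. Then $S_N'=S_N+\partial U_N$ for polyhedral sets $U_N\subset\Delta$ of bounded perimeter. After passing to a further subsequence, the indicator functions $u^N$ of $U_N$ satisfy $\sum_N\|u^N-u\|_{L^1}<\infty$ for some $u\in BV(\R^3;\{0,1\})$ which vanishes on $C_0$.

Choose compact triangles $W'_{ij}$ in the relative interiors of the walls, and unit normals $\nu$. For small $t>0$, the prisms $\{x+s\nu\mid x\in W'_{ij},\ |s|<t\}$ are disjoint and each meets only its own wall. Put
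\[
\chi_N:=1_{S_N}\ ,\qquad d_N(x):=|u^N(x+t\nu)-u^N(x-t\nu)|\ .
\]
For almost every $t$ and $x$, the number of points of $S'_N$ on the normal segment through $x$ is congruent to $\chi_N(x)+d_N(x)$ modulo $2$. So the mass of $S'_N$ in the prism is at least
\[
\int_{W'_{ij}}|\chi_N-d_N|=\int_{W'_{ij}}\bigl(\chi_N-(2\chi_N-1)d_N\bigr)\ .
\]
Here $\chi_N\to a_{ij}$ weakly$^*$. For almost every $t$, also $d_N\to|u(\cdot+t\nu)-u(\cdot-t\nu)|$ in $L^1$. Away from the walls and the closed prisms, $S'_N$ coincides with $\partial U_N$, and we use lower semicontinuity of the perimeter there. Letting $N\to\infty$, then $t\to0$, and then $W'_{ij}\uparrow W_{ij}$, we obtain
\[
\liminf_{N\to\infty}\F(B_N)\ge|Du|(\R^3\setminus\mathcal W)+\frac A2+5\eps-\sum_{i<j}\frac\eps{A_{ij}}\int_{W_{ij}}|u_i-u_j|\ ,
\]
where $u_0=0$. Take $c_1,\dots,c_4$ from \eqref{trace} and $c_0:=0$. A cut in $K_5$ has at most six edges, so the last sum is at most
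\[
\eps\sum_{i<j}|c_i-c_j|+\frac{\eps\kappa}{A_*}|Du|(\R^3\setminus\mathcal W)\le6\eps+|Du|(\R^3\setminus\mathcal W)\ .
\]
This proves \eqref{twobounds}, so $B_N$ has a gap for large $N$.

Steps 1--3 cover all remaining triples $(p,k,n)$. \qed

\begin{proof}[Proof of Corollary~\ref{almgren}]
Let $B=B_N$ have a gap. By Step 2 in the proof of Theorem~\ref{products}, there is a taut $\gamma$ in a closed $4$-manifold with $\F(B\times\gamma)<\ell(\gamma)\F(B)$. The cycle $B$ consists of disjoint triangular loops. Join them by thin bands and round the corners. This gives a smooth Jordan curve $\Gamma$ with $\F(\Gamma-B)$ as small as we like. Since
\[
\F(\Gamma\times\gamma)\le\F(B\times\gamma)+\ell(\gamma)\F(\Gamma-B)
\]
and $\F(\Gamma)\ge\F(B)-\F(\Gamma-B)$, we can arrange that $\F(\Gamma\times\gamma)<\ell(\gamma)\F(\Gamma)$. The right side is the mass of $S\times\gamma$.
\end{proof}

\end{document}
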